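\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SNI}{\mathcal{S}}
\newcommand{\Hol}{C^{0,\alpha}(S^2,d)}

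\begin{document}

\title[Strong non-integrability at the critical exponent]{Prime orbit theorems for expanding Thurston maps: Strong non-integrability at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\alpha$-strong non-integrability condition yields an exponential error term in the prime orbit theorem for expanding Thurston maps. Z.~Li and T.~Zheng proved that it holds on an open dense set of $\alpha$-H\"older potentials, except possibly when $\alpha=1$ and the expansion factor of the visual metric equals the combinatorial expansion factor. We remove this exception. For every exponent and every visual metric we prove more: a single perturbation of norm at most $\delta$ moves all members of a given separable family to distance at least $c\delta$ from the potentials that fail the condition. We also show that the condition is never prevalent, and that its variant with a fixed pair of inverse branches is not dense among Lipschitz potentials for Latt\`es maps.
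\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counting periodic orbits by weighted length is one of the problems in which complex dynamics runs parallel to hyperbolic geometry. For classes of hyperbolic polynomials and rational maps, F.~Naud \cite{Na05} and H.~Oh and D.~Winter \cite{OW17} proved analogs of the prime number theorem with exponential error terms, using the method of D.~Dolgopyat \cite{Do98}. Z.~Li and T.~Zheng \cite{LZ24b} obtained such a theorem for \emph{expanding Thurston maps}. These non-uniformly expanding branched coverings of the sphere $S^2$, studied in depth by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}, include the postcritically-finite rational maps without periodic critical points.

For a map $g$ and a real function $\psi$, let $\pi_{g,\psi}(T)$ be the number of primitive periodic orbits of $g$ over which $\psi$ has sum at most $T$. Let $\SNI^\alpha\subseteq\Hol$ be the set of potentials satisfying the $\alpha$-strong non-integrability condition (Definition~\ref{defSNI}).

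\begin{theorem*}[Z.~Li \& T.~Zheng {\cite[Theorem~C]{LZ24b}}]
Let $f$ be an expanding Thurston map, $d$ a visual metric for $f$, and $\alpha\in(0,1]$. Let $\phi\in\SNI^\alpha$ be eventually positive, and let $s_0>0$ be the zero of the pressure function $s\mapsto P(f,-s\phi)$. There is $N_f\in\N$, depending only on $f$, such that for each $n\geq N_f$ there is $\delta\in(0,s_0)$ with
\begin{equation}\label{eqPOT}
\pi_{f^n,S_n\phi}(T)=\operatorname{Li}\bigl(e^{s_0T}\bigr)+\mathcal{O}\bigl(e^{(s_0-\delta)T}\bigr)\qquad\text{as }T\to+\infty.
\end{equation}
\end{theorem*}

How large is $\SNI^\alpha$? Questions of this kind were studied for suspension flows by Dolgopyat \cite{Do00}, and for Axiom~A flows by M.~Field, I.~Melbourne, and A.~T\"or\"ok \cite{FMT07}. In the present setting, Li and Zheng \cite[Theorem~A]{LZ24c} proved that $\SNI^\alpha$ is always open, and that it is dense if
\begin{equation}\label{eqSub}
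\Lambda^\alpha<\Lambda_0(f).
\end{equation}
Here $\Lambda$ is the expansion factor of $d$, and $\Lambda_0(f)\geq\Lambda$ is the combinatorial expansion factor of $f$. This leaves open the \emph{critical case} $\alpha=1$, $\Lambda=\Lambda_0(f)$. It includes the Lipschitz potentials for every Latt\`es map with its flat metric. For Latt\`es maps, $C^1$ potentials are treated in \cite[Theorem~A]{LZ24b}, but they are not dense in the Lipschitz norm.

Our main theorem covers the whole range.

\begin{thmx}[Genericity]\label{thmA}
Let $f$ be an expanding Thurston map, $d$ any visual metric for $f$, and $\alpha\in(0,1]$. Then $\SNI^\alpha$ is open and dense in $\Hol$.

Moreover, there is $c=c(f,d,\alpha)>0$ with the following property. For each separable set $V\subseteq\Hol$ and each $\delta>0$ there is $h\in\Hol$ with $\|h\|_{C^{0,\alpha}}\leq\delta$ such that, for every $\varphi\in V$, the open ball of radius $c\delta$ about $\varphi+h$ lies in $\SNI^\alpha$.
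\end{thmx}

In particular, the complement of $\SNI^\alpha$ is porous, with a uniform constant. The radius $c\delta$ is optimal up to the value of $c$, because $0\notin\SNI^\alpha$. Under \eqref{eqSub}, a linear rate for a single potential is implicit in \cite[Theorem~4.2]{LZ24c}. The statement for families is new in that range too. Since the eventually positive potentials form an open set, Theorem~\ref{thmA} and the theorem quoted above give the following.

\begin{cor*}
For every expanding Thurston map, every visual metric, and every $\alpha\in(0,1]$, the asymptotic formula \eqref{eqPOT} holds for an open dense set of eventually positive potentials in $\Hol$.
\end{cor*}

Two natural strengthenings of Theorem~\ref{thmA} are false. The first concerns measure. A Borel subset of a Banach space is \emph{prevalent} \cite{HSY92} if some compactly supported Borel probability measure vanishes on all translates of its complement. See \cite{HKL26} for a recent prevalence theorem about Lipschitz potentials.

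\begin{thmx}[Failure of prevalence]\label{thmB}
Let $f$, $d$, and $\alpha$ be as in Theorem~\ref{thmA}. Every bounded separable subset of $\Hol$ has a translate disjoint from $\SNI^\alpha$. Consequently, $\SNI^\alpha$ is not prevalent.
\end{thmx}

The second concerns the order of the quantifiers. The condition compares two inverse branches over each small tile. In its definition, which we take unchanged from \cite{LZ24b,LZ24c}, the branches are chosen after the tile. Our proof uses this freedom, and selects among finitely many pairs whose number depends on the potential. The construction in \cite{LZ24c} uses the same pair for all tiles. Let $\SNI^\alpha_{\mathrm{fix}}\subseteq\SNI^\alpha$ be the set of potentials for which this can be done (Definition~\ref{defSNI}). For this variant, hypothesis \eqref{eqSub} cannot be dropped.

\begin{thmx}[One pair of branches does not suffice]\label{thmC}
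Let $f$ be a Latt\`es map and $d$ its canonical orbifold metric. Then $\SNI^1_{\mathrm{fix}}$ is not dense in $C^{0,1}(S^2,d)$.
\end{thmx}

We do not decide whether a number of pairs independent of the potential would suffice for density.

\smallskip

Let us describe the proof of Theorem~\ref{thmA}. One has to make a temporal distance oscillate on all tiles at all scales. Li and Zheng add a bump wherever it fails to do so. Under \eqref{eqSub} the bumps can be made to flatten geometrically at finer scales, so their H\"older constants do not accumulate. In the critical case their slopes may add up without bound.

We perturb many temporal distances at once, as the coordinates of a vector-valued map. Suppose that one block of coordinates has been made to separate points at a given scale. Then every chain of tiles must travel a definite distance outside the region where this block becomes nearly constant at finer scales. Only that region needs further work. We can therefore lower the slopes of the perturbations in all other blocks there, at the price of raising them elsewhere. When the blocks are used in rotation, each one has recovered by the time it is needed again.

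Some ingredients have precedents. The realization of a perturbation along one of two disjoint backward orbits follows \cite[Section~4]{LZ24c}. Flattening a function on a set that curves cannot follow efficiently is in the spirit of the width constructions of G.~Alberti, M.~Cs\"ornyei, and D.~Preiss \cite{ACP10} and of D.~Bate \cite{Ba20}. The proof of Theorem~\ref{thmC} uses nearly maximal difference quotients, a device familiar from \cite{Pr90}.

\smallskip

Sections~\ref{sctNot} and~\ref{sctPre} contain notation and background. Section~\ref{sctCon} proves the perturbation theorem for vector-valued maps. Theorem~\ref{thmA} is deduced in Section~\ref{sctGen}, and Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sctLim}.

\section{Notation}\label{sctNot}

We write $S_n\phi\coloneqq\sum_{j=0}^{n-1}\phi\circ f^j$, and call $\phi$ \emph{eventually positive} if $S_n\phi>0$ everywhere for all large $n$. We put $\operatorname{Li}(y)\coloneqq\int_2^y\mathrm{d}u/\log u$.

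The space $\R^m$, as a target, carries the maximum norm. For a map $u$ on a set $E$, let $\osc_Eu\coloneqq\sup_{x,y\in E}\|u(x)-u(y)\|$. The space $\Hol$ of real-valued $\alpha$-H\"older functions has the norm $\|\phi\|_{C^{0,\alpha}}\coloneqq|\phi|_\alpha+\|\phi\|_\infty$, where $|\phi|_\alpha$ is the Lipschitz constant of $\phi$ for the metric
\[
\varrho\coloneqq d^\alpha.
\]
On $S^2$, balls, diameters, and Lipschitz constants $\Lip(\cdot)$ refer to $\varrho$ unless marked otherwise.

We use McShane's theorem: a real $L$-Lipschitz function on a subset of a pseudometric space has an $L$-Lipschitz extension to the whole space.

\section{Preliminaries}\label{sctPre}

\subsection{Thurston maps}

A \emph{Thurston map} is a branched covering $f\colon S^2\to S^2$ of degree at least $2$ whose postcritical set $\post f$ is finite. Let $\CC\supseteq\post f$ be a Jordan curve. The \emph{$n$-vertices} of $(f,\CC)$ are the points of $f^{-n}(\post f)$. The \emph{$n$-edges} and \emph{$n$-tiles} are the closures of the components of $f^{-n}(\CC)\setminus f^{-n}(\post f)$ and of $S^2\setminus f^{-n}(\CC)$, respectively. Together these are the \emph{$n$-cells}. One $0$-tile is called black and the other white, and an $n$-tile has the color of its image under $f^n$. The map is \emph{expanding} if the largest diameter of an $n$-tile tends to $0$.

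The following facts are from \cite[Chapters~5 and~12, and Theorem~15.1]{BM17}.

\begin{prop}[M.~Bonk \& D.~Meyer]\label{propCells}
Let $f$ be an expanding Thurston map.
\begin{enumerate}
\item[(i)] The $n$-cells form a cell decomposition of $S^2$. Each $n$-tile is a closed topological disc with $\card(\post f)$ vertices. Intersecting $n$-tiles share a vertex, and an $n$-vertex $v$ lies in exactly $2\deg_{f^n}(v)$ $n$-tiles. The two $n$-tiles along an $n$-edge have different colors.
\item[(ii)] The map $f^j$ sends each $(n+j)$-tile homeomorphically onto an $n$-tile, and each $n$-tile arises from exactly $(\deg f)^j$ of them. Any set mapped homeomorphically by $f^j$ onto an $n$-tile is an $(n+j)$-tile.
\item[(iii)] The $n$-cells of $(f^k,\CC)$ are the $kn$-cells of $(f,\CC)$. If $f^k(\CC)\subseteq\CC$, then each $kn$-cell is a union of $k(n+1)$-cells.
\item[(iv)] There are $k\in\N$ and a Jordan curve $\CC\supseteq\post f$ with $f^k(\CC)\subseteq\CC$.
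\end{enumerate}
\end{prop}

All we need about visual metrics is the next lemma. It is \cite[Proposition~8.4 and Lemma~8.11]{BM17}, rewritten for $\varrho=d^\alpha$.

\begin{lemma}[M.~Bonk \& D.~Meyer]\label{lmVis}
Let $d$ be a visual metric for $f$ with expansion factor $\Lambda>1$, and let $\CC\supseteq\post f$ be a Jordan curve. There is $C\geq1$ such that for all $n\geq0$:
\begin{enumerate}
\item[(i)] disjoint $n$-cells are at distance at least $C^{-1}\Lambda^{-\alpha n}$;
\item[(ii)] each $n$-tile has diameter between $C^{-1}\Lambda^{-\alpha n}$ and $C\Lambda^{-\alpha n}$;
\item[(iii)] each $n$-tile contains a ball of radius $C^{-1}\Lambda^{-\alpha n}$.
\end{enumerate}
\end{lemma}

The number $\Lambda_0(f)$ is the supremum of the expansion factors of all visual metrics for $f$ \cite[Theorem~16.3]{BM17}. It plays no role in our proofs.

\subsection{The tile seminorm}\label{subTile}

Fix $f$, $d$, and $\alpha$. Fix $k$ and $\CC$ as in Proposition~\ref{propCells}~(iv), and $C$ as in Lemma~\ref{lmVis}. Put
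\[
F\coloneqq f^k,\qquad\lambda\coloneqq\Lambda^{\alpha k}.
\]
After replacing $k$ by a multiple, we may assume that $\lambda\geq4$ and that each $0$-tile contains a $k$-tile in its interior.

An \emph{$F$-tile of level $n$} is an $n$-tile $X$ of $(F,\CC)$, and its \emph{size} is $|X|\coloneqq\lambda^{-n}$. Two $F$-tiles are either nested, or each is disjoint from the interior of the other. For each $F$-tile $X$ of level $n$ we fix an $F$-tile $X^*\subseteq\inter X$ of level $n+1$, called its \emph{core}. Since $\partial X$ is a union of cells of level $n+1$,
\begin{equation}\label{eqCore}
\varrho(X^*,\partial X)\geq|X|/(C\lambda).
\end{equation}

Let $T$ be an $F$-tile or $S^2$. For $u\colon T\to\R^m$ define
\[
[u]_T\coloneqq\sup\bigl\{|X|^{-1}\osc_Xu: X\subseteq T\text{ is an $F$-tile}\bigr\}.
\]
If $T$ is an $F$-tile of level $n$, then $F^n$ matches the $F$-tiles in $T$ with those in $F^n(T)$. So this seminorm is preserved by the \emph{rescaling} $u\mapsto\lambda^nu\circ(F^n|_T)^{-1}$.

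\begin{lemma}\label{lmSemi}
\begin{enumerate}
\item[(i)] We have $C^{-1}[u]_T\leq\Lip(u|_T)\leq2C\lambda[u]_T$.
\item[(ii)] Let $T_i$ be $F$-tiles with pairwise disjoint interiors. If $u\colon S^2\to\R$ vanishes outside $\bigcup_i\inter T_i$ and $[u]_{T_i}\leq\beta$ for all $i$, then $\|u\|_\infty\leq\beta$ and $[u]_{S^2}\leq2\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality follows from Lemma~\ref{lmVis}~(ii). Given distinct $x,y\in T$, let $n$ be the largest level at which they lie in intersecting $F$-tiles contained in $T$. Then $\|u(x)-u(y)\|\leq2[u]_T\lambda^{-n}$, while $\varrho(x,y)\geq C^{-1}\lambda^{-n-1}$ by Lemma~\ref{lmVis}~(i).

(ii) We have $|u|\leq\beta|T_i|$ on $T_i$. If an $F$-tile $X$ lies in no $T_i$, then it contains each $T_i$ whose interior it meets. Hence $|u|\leq\beta|X|$ on $X$.
\end{proof}

\subsection{Strong non-integrability condition}

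The following is \cite[Definition~7.1]{LZ24b}, with the fixed-pair variant added.

\begin{definition}\label{defSNI}
A function $\phi\in\Hol$ belongs to $\SNI^\alpha$ if there are a Jordan curve $\CC'\supseteq\post f$, numbers $N_0,M_0\in\N$ and $\varepsilon\in(0,1)$, and a black and a white $M_0$-tile $Y_{\mathfrak b},Y_{\mathfrak w}$ of $(f,\CC')$ with the following property. For each $Y\in\{Y_{\mathfrak b},Y_{\mathfrak w}\}$, each $M\geq M_0$, and each $M$-tile $X\subseteq Y$, there are $x_1,x_2\in X$ such that:
\begin{enumerate}
\item[(i)] $\min\{d(x_1,S^2\setminus X),\,d(x_2,S^2\setminus X),\,d(x_1,x_2)\}\geq\varepsilon\diam_dX$;
\item[(ii)] for each $N\geq N_0$ there are two $(N+M_0)$-tiles mapped onto $Y$ by $f^N$ whose inverse branches $\varsigma_1,\varsigma_2$ satisfy
\[
\bigl|S_N\phi(\varsigma_1x_1)-S_N\phi(\varsigma_2x_1)-S_N\phi(\varsigma_1x_2)+S_N\phi(\varsigma_2x_2)\bigr|\geq\varepsilon\,d(x_1,x_2)^\alpha.
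\]
\end{enumerate}
We write $\phi\in\SNI^\alpha_{\mathrm{fix}}$ if, in addition, $\varsigma_1$ and $\varsigma_2$ can be chosen to depend only on $Y$ and $N$.
\end{definition}

By \cite[Lemma~7.2]{LZ24b}, if $\phi\in\SNI^\alpha$, then the condition holds for every curve $\CC'\supseteq\post f$, with suitable constants and tiles. Clearly $\SNI^\alpha$ is invariant under multiplication by nonzero constants.

\section{A construction of oscillating maps}\label{sctCon}

In this section ``tile'', ``vertex'', and ``level'' refer to $(F,\CC)$. Our goal is the following theorem. It is essential that $c_0$ does not depend on $L$.

\begin{theorem}\label{thmVec}
There is $c_0>0$ such that for each $L\geq1$ there is $K\in\N$ with the following property. For each tile $Y$ and each $G\colon Y\to\R^K$ with $[G]_Y\leq L$, there is $H\colon Y\to\R^K$ with $H|_{\partial Y}=0$, $[H]_Y\leq8$, and
\[
\osc_X(G+H)\geq c_0|X|\qquad\text{for every tile }X\subseteq Y.
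\]
\end{theorem}

We fix the constants
\begin{equation}\label{eqConst}
a\coloneqq\frac1{20C^2\lambda},\qquad\eta\coloneqq\frac1{640C^4\lambda^2},
\end{equation}
and an integer $\ell\geq1$ with $\lambda^\ell\geq2C^2\lambda/a$. Put $r(x)\coloneqq\varrho(x,\CC)$.

The sphere is not doubling if $f$ has a periodic critical point. The first lemma provides a substitute at scales comparable to $r(x)$.

\begin{lemma}\label{lmDoub}
For each $s\in(0,1)$ there is $N(s)\in\N$ such that, for each $x\notin\CC$, every $s\,r(x)$-separated subset of $B(x,20a\,r(x))$ has at most $N(s)$ points.
\end{lemma}

\begin{proof}
Let $n\geq0$ be least with $C\lambda^{-n}<r(x)$. Since $r(x)\leq C$, we have $n\geq1$ and $r(x)\leq C\lambda^{1-n}$. Let $X\ni x$ be a tile of level $n$. As $20a\,r(x)\leq C^{-1}\lambda^{-n}$, the ball is covered by the tiles of level $n$ that share a vertex with $X$.

A vertex $v$ of $X$ satisfies $0<r(v)<2C\lambda^{1-n}$. Suppose that $F^{j-1}(v)$ is a critical point of $F$, where $1\leq j\leq n$. Then $v$ is a vertex of level $j$ outside $\CC$. Since $\CC$ is a union of cells of level $j$, we get $r(v)\geq C^{-1}\lambda^{-j}$, and so $\lambda^{n-j}<2C^2\lambda$. Only boundedly many $j$ satisfy this. Thus $\deg_{F^n}(v)$ is bounded independently of $x$, and so is the number of tiles in the cover.

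Choose $i$ with $\lambda^{-i}\leq s$. Each tile of the cover is a union of at most $2(\deg F)^i$ tiles of level $n+i$, and these have diameter less than $s\,r(x)$.
\end{proof}

\begin{lemma}\label{lmSep}
For each $L\geq1$ there is $m\in\N$ with the following property. Let $T$ be a tile of level $0$, and let $G\colon T\to\R^m$ satisfy $[G]_T\leq L$. Then there is $b\colon T\to\R^m$ with $b|_{\partial T}=0$ and $[b]_T\leq1$ such that $\Gamma\coloneqq G+b$ satisfies
\begin{equation}\label{eqSep}
\|\Gamma(x)-\Gamma(y)\|\geq\frac{\varrho(x,y)}{8C}\quad\text{if }x,y\in T\text{ and }a\,r(x)\leq\varrho(x,y)\leq2a\,r(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $s\coloneqq a/(48C^2\lambda(L+1))$ and $m\coloneqq N(s/2)^2$. Choose a maximal set $P\subseteq\inter T$ with $\varrho(p,q)\geq s\min\{r(p),r(q)\}$ for distinct $p,q\in P$. It is countable, and each $x\in\inter T$ lies within $s\,r(x)$ of a point of $P$. Let $\mathcal E$ be the set of ordered pairs $e=(p,q)\in P^2$ with $0<\varrho(p,q)\leq3a\,r(p)$. Let $B_e$ be the closed ball with center $p$ and radius $\varrho(p,q)$.

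Suppose that $B_e$ meets $B_{e'}$, where $e'=(p',q')$. Then $\varrho(p,p')\leq3a(r(p)+r(p'))$, so $r(p')\leq2r(p)$ and $p',q'\in B(p,20a\,r(p))$. On this ball $r\geq r(p)/2$. By Lemma~\ref{lmDoub} there are at most $m$ such pairs $e'$, including $e$. We can therefore partition $\mathcal E$ greedily into classes $\mathcal E_1,\dots,\mathcal E_m$, in each of which the balls are pairwise disjoint.

For $e=(p,q)\in\mathcal E_i$ choose $\iota_e\in\{-1,1\}$ with $\iota_e(G^i(p)-G^i(q))\geq0$, where $G^i$ is the $i$-th coordinate of $G$. Define
\[
b^i(x)\coloneqq\frac1{2C}\sum_{e=(p,q)\in\mathcal E_i}\iota_e\max\{0,\,\varrho(p,q)-\varrho(x,p)\}.
\]
The summands are $1$-Lipschitz, have disjoint supports, and vanish on $\CC$. Hence $b|_{\partial T}=0$, $\Lip(b)\leq1/C$, and $[b]_T\leq1$. By the choice of signs, $\|\Gamma(p)-\Gamma(q)\|\geq\varrho(p,q)/(2C)$ for all $(p,q)\in\mathcal E$.

Let $x\neq y$ be as in \eqref{eqSep}. Choose $p,q\in P$ with $\varrho(x,p)\leq s\,r(x)$ and $\varrho(y,q)\leq s\,r(y)\leq2s\,r(x)$. Since $s\leq a/6$, we have $\varrho(x,y)/2\leq\varrho(p,q)\leq3a\,r(p)$, so $(p,q)\in\mathcal E$. As $\Lip(\Gamma)\leq2C\lambda(L+1)$,
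\[
\|\Gamma(x)-\Gamma(y)\|\geq\frac{\varrho(x,y)}{4C}-2C\lambda(L+1)\frac{3s}{a}\varrho(x,y)=\frac{\varrho(x,y)}{8C}.\qedhere
\]
\end{proof}

The next proposition is one step of the construction. Property~(c) is what keeps the slopes from accumulating.

\begin{prop}\label{propStep}
For each $L\geq1$ there are $m\in\N$ and $t\in(0,1/2)$ with the following property. Let $T$ be a tile, and let $G\colon T\to\R^m$ satisfy $[G]_T\leq L$. Then there are a map $b\colon T\to\R^m$ and a family $\FF$ of tiles in $\inter T$ with pairwise disjoint interiors such that, with $\Gamma\coloneqq G+b$ and $R\coloneqq T\setminus\bigcup_{T'\in\FF}\inter T'$:
\begin{enumerate}
\item[(a)] $b|_{\partial T}=0$ and $[b]_T\leq1$.
\item[(b)] $\osc_R\Gamma\geq\eta|T|$. Moreover, if a tile $X\subseteq T$ lies in no member of $\FF$, then either $X$ contains a member of $\FF$ of size at least $\lambda^{-\ell-1}|X|$, or $\osc_{X\cap R}\Gamma\geq\eta\lambda^{-\ell-1}|X|$.
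\item[(c)] For each $u\colon T\to\R$ there is $\widetilde u\colon T\to\R$ with $\widetilde u=u$ on $\partial T$,
\[
[\widetilde u]_T\leq2[u]_T,\qquad\text{and}\qquad[\widetilde u]_{T'}\leq(1-t)[u]_T\quad\text{for all }T'\in\FF.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By rescaling we may assume that $T$ has level $0$. Take $m$ and $b$ from Lemma~\ref{lmSep}. Then (a) and \eqref{eqSep} hold, and $[\Gamma]_T\leq L+1$.

Call a tile $Z\subseteq T$ \emph{small} if $\diam Z\leq\frac a2\varrho(Z,\CC)$. Call it \emph{flat} if it is small and $\osc_Z\Gamma\leq\eta|Z|$. Let $\FF$ consist of the maximal elements, under inclusion, among the cores of flat tiles. They have pairwise disjoint interiors, and each $T'\in\FF$ satisfies
\begin{equation}\label{eqFlat}
\osc_{T'}\Gamma\leq\eta\lambda|T'|\qquad\text{and}\qquad\partial T'\subseteq R.
\end{equation}

\smallskip
\emph{Property} (b). Take $x\in T^*$. Since $T$ is connected, there is $y\in T$ with $\varrho(x,y)=a\,r(x)$. By \eqref{eqCore}, \eqref{eqConst}, and \eqref{eqSep}, $\|\Gamma(x)-\Gamma(y)\|\geq4\eta$. If $x$ or $y$ lies in the interior of a member of $\FF$, move it to the boundary of that member. By \eqref{eqFlat}, each move changes $\Gamma$ by at most $\eta$. Hence $\osc_R\Gamma\geq2\eta$.

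Now let $X$ lie in no member of $\FF$, and suppose that the first alternative fails. Then each $T'\in\FF$ whose interior meets $X$ is contained in $X$ and has $|T'|\leq\lambda^{-\ell-2}|X|$. Choose a tile $Z\subseteq X^*$ with $|Z|=\lambda^{-\ell}|X|$. By Lemma~\ref{lmVis}~(i), $\varrho(X^*,\CC)\geq|X|/(C\lambda)$, so $Z$ is small by the choice of $\ell$. It is not flat, since otherwise $Z^*$ would lie in a member of $\FF$ of size at least $\lambda^{-\ell-1}|X|$. Thus there are $x,y\in Z$ with $\|\Gamma(x)-\Gamma(y)\|>\eta|Z|$. Moving them into $X\cap R$ as before changes each value by at most $\eta|Z|/\lambda\leq\eta|Z|/4$. This gives the second alternative.

\smallskip
\emph{Property} (c). Give each tile $X\subseteq T$ the weight
\[
w(X)\coloneqq\begin{cases}C^2\lambda\eta\,|X|&\text{if $X$ lies in a member of $\FF$,}\\(L+1)|X|&\text{otherwise.}\end{cases}
\]
Call $X$ \emph{light} in the first case and \emph{heavy} in the second. Note that $w(X)\geq C^2\lambda\eta|X|$ always, and that $w(X)\geq\osc_X\Gamma$ if $X$ is heavy.

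\smallskip
\emph{Claim 1.} Let $\mathcal K$ be a finite family of tiles in $T$ whose union $E$ is connected and lies in no flat tile. Then $\osc_E\Gamma\leq\sum_{X\in\mathcal K}w(X)$.

\smallskip
We may delete each member of $\mathcal K$ that lies in another. For each light $X\in\mathcal K$ choose a flat tile whose core contains $X$. Let $\mathcal Z$ consist of the maximal ones among the chosen tiles. They have pairwise disjoint interiors.

Fix $Z\in\mathcal Z$ and $X_0\in\mathcal K$ with $X_0\subseteq Z^*$. No member of $\mathcal K$ contains $Z$, as it would properly contain $X_0$. So each member that meets $\inter Z$ lies in $Z$. Since $E$ is connected and $E\not\subseteq Z$, a chain of members of $\mathcal K$ contained in $Z$ joins $X_0$ to $\partial Z$. By \eqref{eqCore}, their diameters add up to at least $|Z|/(C\lambda)$. Therefore
\[
\sum_{X\in\mathcal K,\,X\subseteq Z}w(X)\geq C^2\lambda\eta\cdot\frac{|Z|}{C^2\lambda}\geq\osc_Z\Gamma.
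\]
The members of $\mathcal K$ that lie in no $Z\in\mathcal Z$ are heavy. Together with the tiles of $\mathcal Z$, they form a finite family of closed sets whose union is connected and contains $E$. The oscillation of $\Gamma$ on this union is at most the sum of its oscillations on these sets. Claim~1 follows.

\smallskip
For $x,y\in T$, let $\varrho_w(x,y)$ be the infimum of $\sum_{i=1}^nw(X_i)$ over all chains of points $x=x_0,\dots,x_n=y$ and tiles $X_i\subseteq T$ with $x_{i-1},x_i\in X_i$. This is a pseudometric, and each tile $X$ has $\varrho_w$-diameter at most $w(X)$.

\smallskip
\emph{Claim 2.} If $x,y\in\partial T$, then $\varrho_w(x,y)\geq\varrho(x,y)/(8C)$.

\smallskip
Fix a chain as above. By the triangle inequality, it suffices to find for each $i<n$ an index $j>i$ with
\begin{equation}\label{eqPiece}
w(X_{i+1})+\dots+w(X_j)\geq\varrho(x_i,x_j)/(8C).
\end{equation}
Let $j>i$ be least with $\varrho(x_i,x_j)\geq a\,r(x_i)$. It exists because $y\in\CC$. Then $\varrho(x_i,x_{j-1})\leq a\,r(x_i)$. We may assume that $x_i\neq x_j$.

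\smallskip
\emph{Case 1.} $\varrho(x_i,x_j)\leq2a\,r(x_i)$. The set $X_{i+1}\cup\dots\cup X_j$ contains $x_i$ and has diameter at least $a\,r(x_i)>0$. So it lies in no small tile. Now \eqref{eqPiece} follows from Claim~1 and \eqref{eqSep}.

\smallskip
\emph{Case 2.} $\varrho(x_i,x_j)>2a\,r(x_i)$. Then
\[
\diam X_j\geq\varrho(x_{j-1},x_j)\geq\tfrac12\varrho(x_i,x_j)>a\,r(x_i)\geq\tfrac a2r(x_{j-1}).
\]
So $X_j$ lies in no small tile, and hence is heavy. Thus $w(X_j)\geq|X_j|\geq\varrho(x_i,x_j)/(2C)$. Claim~2 is proved.

\smallskip
Let $\beta\coloneqq[u]_T$, which we may assume to be finite, and let $A\coloneqq16C^2\lambda$. By Lemma~\ref{lmSemi}~(i) and Claim~2, $u|_{\partial T}$ is $A\beta$-Lipschitz for $\varrho_w$. Let $u'$ be an extension of $u|_{\partial T}$ to $T$ with the same property. Then $\osc_Xu'\leq A\beta\,w(X)$ for every tile $X\subseteq T$. Hence
\[
[u']_T\leq A(L+1)\beta,\qquad[u']_{T'}\leq AC^2\lambda\eta\,\beta\leq\beta/2\quad\text{for }T'\in\FF.
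\]
With $t\coloneqq1/(2A(L+1))$, the function $\widetilde u\coloneqq(1-2t)u+2tu'$ satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmVec}]
Take $m$ and $t$ from Proposition~\ref{propStep}, applied with $L+1$ in place of $L$. Choose $\nu\geq2$ with $(1-t)^{\nu-1}\leq1/2$, and put $K\coloneqq m\nu$. We split each $\R^K$-valued map into $\nu$ blocks with values in $\R^m$, denoted by subscripts in $\Z/\nu\Z$.

We construct maps $H^{(n)}\colon Y\to\R^K$ and families $\FF_n$ of tiles in $Y$ with pairwise disjoint interiors such that
\begin{equation}\label{eqInv}
\bigl[H^{(n)}_{n-i}\bigr]_T\leq2(1-t)^{i-1}\qquad\text{for }T\in\FF_n\text{ and }1\leq i\leq\nu.
\end{equation}
Start with $H^{(0)}\coloneqq0$ and $\FF_0\coloneqq\{Y\}$.

Suppose that stage $n$ is complete, and let $T\in\FF_n$. The case $i=\nu$ of \eqref{eqInv} gives $[H^{(n)}_n]_T\leq1$. So Proposition~\ref{propStep} applies to $G_n+H^{(n)}_n$ on $T$. It yields a map $b_T$, a family $\FF(T)$, and a set $R(T)$. On $T$ define $H^{(n+1)}_n\coloneqq H^{(n)}_n+b_T$, and obtain the other blocks of $H^{(n+1)}$ by applying (c) to each of their coordinates in $H^{(n)}$. None of this changes the values on $\partial T$. Outside the members of $\FF_n$ put $H^{(n+1)}\coloneqq H^{(n)}$, and let $\FF_{n+1}\coloneqq\bigcup_{T\in\FF_n}\FF(T)$.

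On the members of $\FF_{n+1}$, block $n$ has seminorm at most $2$, and the bound for each other block is multiplied by $1-t$. This is \eqref{eqInv} for $n+1$. We also have
\begin{equation}\label{eqFour}
\bigl[H^{(n+1)}\bigr]_T\leq4\qquad\text{for }T\in\FF_n.
\end{equation}
Hence $\|H^{(n+1)}-H^{(n)}\|\leq6|T|$ on $T\in\FF_n$. Sizes drop by a factor of at least $\lambda\geq4$ at each stage. So $H^{(n)}$ converges uniformly to a map $H$ with
\begin{equation}\label{eqTail}
\|H-H^{(n)}\|\leq8|T|\text{ on }T\in\FF_n,\qquad H=H^{(n)}\text{ outside }\bigcup_{T\in\FF_n}\inter T.
\end{equation}
In particular, $H|_{\partial Y}=0$.

Let $X\subseteq Y$ be a tile. Let $n$ be largest such that $X$ lies in some $T\in\FF_n$. Each member of $\FF_{n+1}$ whose interior meets $X$ is properly contained in $X$. By \eqref{eqTail}, $\|H-H^{(n+1)}\|\leq2|X|$ on $X$. With \eqref{eqFour} this gives $\osc_XH\leq8|X|$.

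Finally, $H=H^{(n+1)}$ on $R(T)$, so there the $n$-th block of $G+H$ is the map $\Gamma$ of Proposition~\ref{propStep}. The same holds at every stage. By the first part of (b), $\osc_{T'}(G+H)\geq\eta|T'|$ for all $T'\in\FF_{n+1}$. Either alternative in the second part of (b) now gives $\osc_X(G+H)\geq c_0|X|$, with $c_0\coloneqq\eta\lambda^{-\ell-1}$.
\end{proof}

\section{Genericity}\label{sctGen}

We perturb potentials for $f$ itself, because density for the iterate $F$ does not formally imply density for $f$. From now on, ``$n$-tile'' again refers to $(f,\CC)$.

\begin{lemma}\label{lmOrb}
There are an $F$-tile $Z$ and continuous maps $\tau_j,\tau_j'\colon Z\to S^2$, $j\geq0$, such that $\tau_0=\tau_0'$ is the inclusion and, for all $j\geq1$,
\[
f\circ\tau_j=\tau_{j-1},\qquad f\circ\tau'_j=\tau'_{j-1},\qquad\tau_1(Z)\cap\bigl(\tau_{j+1}(Z)\cup\tau'_j(Z)\bigr)=\emptyset.
\]
\end{lemma}

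\begin{proof}
Let $f$ be injective on a neighborhood $U$ of a point $p$. Let $M$ be a large multiple of $k$, and let $W\ni p$ be an $(M+1)$-tile. We may assume that all tiles of level at least $M+1$ that meet $W$ lie in $U$. Put $Z\coloneqq f(W)$ and $\tau_1\coloneqq(f|_W)^{-1}$.

For $n\geq M$, each $n$-tile is the image of at least two $(n+1)$-tiles. By injectivity on $U$, at most one of them meets $W$. So all the remaining branches can be chosen recursively to avoid $W$.
\end{proof}

Fix these objects, put $W\coloneqq\tau_1(Z)$, and fix $z_0\in Z$. For $\phi\in\Hol$ define functions on $Z$ by
\[
\Psi_{\phi,N}\coloneqq\sum_{j=1}^N(\phi\circ\tau_j-\phi\circ\tau'_j),\qquad\Psi_\phi\coloneqq\lim_{N\to+\infty}\bigl(\Psi_{\phi,N}-\Psi_{\phi,N}(z_0)\bigr).
\]
The function $\Psi_\phi$ is a temporal distance in the sense of \cite{LZ24c}, and it is linear in $\phi$. For an $F$-tile $X\subseteq Z$, the sets $\tau_j(X)$ and $\tau'_j(X)$ are tiles of $(f,\CC)$ of diameter at most $C\Lambda^{-\alpha j}|X|$. Hence the limit exists, and with $C_1\coloneqq2C/(\Lambda^\alpha-1)$,
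\begin{equation}\label{eqPsi}
[\Psi_\phi-\Psi_{\phi,N}]_Z\leq C_1\Lambda^{-\alpha N}|\phi|_\alpha\qquad\text{for all }N\geq0.
\end{equation}

Let $Y$ be the white $0$-tile. Every nonempty open set contains $F$-tiles of both colors. So we can choose pairwise disjoint white $F$-tiles $Z_1,Z_2,\ldots\subseteq Z$. Let $n_i$ be the level of $Z_i$, and let $\sigma_i\coloneqq(F^{n_i}|_{Z_i})^{-1}\colon Y\to Z_i$.

\begin{lemma}\label{lmCrit}
Let $\phi\in\Hol$. Suppose that there are a finite set $I\subseteq\N$ and $\kappa>0$ such that, for each $F$-tile $X\subseteq Y$, some $i\in I$ satisfies $\osc_{\sigma_i(X)}\Psi_\phi\geq\kappa|\sigma_i(X)|$. Then $\phi\in\SNI^\alpha$.
\end{lemma}

\begin{proof}
Choose a black and a white tile $Y_{\mathfrak b},Y_{\mathfrak w}\subseteq Y$ of a common level $M_0$. Let $X$ be an $M$-tile in one of them, with $M\geq M_0$. By Lemma~\ref{lmVis}~(ii) and~(iii), $X$ contains an $F$-tile $X'$ for which $|X'|$ and $\varrho(X',S^2\setminus X)$ are both at least a fixed multiple of $\diam X$.

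Choose $i\in I$ and $x_1,x_2\in X'$ with
\[
\lambda^{n_i}\bigl|\Psi_\phi(\sigma_ix_1)-\Psi_\phi(\sigma_ix_2)\bigr|\geq\kappa|X'|.
\]
By Lemma~\ref{lmSemi}~(i), $\lambda^{n_i}\Psi_\phi\circ\sigma_i$ is $2C\lambda[\Psi_\phi]_Z$-Lipschitz. So $\varrho(x_1,x_2)$ is also at least a fixed multiple of $\diam X$. This gives condition~(i) of Definition~\ref{defSNI}.

Choose $N_1\in\N$ with $C_1\Lambda^{-\alpha N_1}|\phi|_\alpha\leq\kappa/2$, and put $N_0\coloneqq N_1+k\max_{i\in I}n_i$. For $N\geq N_0$, let
\[
N'\coloneqq N-kn_i,\qquad\varsigma_1\coloneqq\tau_{N'}\circ\sigma_i,\qquad\varsigma_2\coloneqq\tau'_{N'}\circ\sigma_i.
\]
These are inverse branches of $f^N$, and they map $Y_{\mathfrak b}$ and $Y_{\mathfrak w}$ onto $(N+M_0)$-tiles. The last $kn_i$ terms of the two Birkhoff sums coincide, so
\[
S_N\phi\circ\varsigma_1-S_N\phi\circ\varsigma_2=\Psi_{\phi,N'}\circ\sigma_i.
\]
By \eqref{eqPsi}, the values of this function at $x_1$ and $x_2$ differ by at least
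\[
\tfrac12\kappa\lambda^{-n_i}|X'|\geq\tfrac1{2C}\kappa\lambda^{-n_i}\,d(x_1,x_2)^\alpha.
\]
As $I$ is finite, condition~(ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Openness is due to Li and Zheng \cite{LZ24c}, and we recall the reason. For $X$ and $\varsigma_1,\varsigma_2$ as in Definition~\ref{defSNI}, Lemma~\ref{lmVis}~(ii) bounds $\osc_X(S_N\psi\circ\varsigma_i)$ by a constant times $|\psi|_\alpha\diam X$, uniformly in $N$. Since $\varrho(x_1,x_2)\geq\varepsilon^\alpha\diam X$, the condition persists with $\varepsilon/2$ after adding any $\psi$ with $|\psi|_\alpha$ small enough.

It remains to prove the second assertion, which implies density. Let $\varphi_1,\varphi_2,\dots$ be a dense sequence in $V$. Put $L_l\coloneqq\max\{1,[\Psi_{\varphi_l}]_Z\}$, and let $K_l$ be given by Theorem~\ref{thmVec} for $L_l$. Partition $\N$ into sets $I_l$ with $\card I_l=K_l$. For each $l$, the map
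\[
\bigl(\lambda^{n_i}\Psi_{\varphi_l}\circ\sigma_i\bigr)_{i\in I_l}\colon Y\to\R^{K_l}
\]
has seminorm at most $L_l$. Let $(H^i)_{i\in I_l}$ be the perturbation that Theorem~\ref{thmVec} provides for it.

Define $u\coloneqq\lambda^{-n_i}H^i\circ F^{n_i}$ on $Z_i$, for each $i\in\N$, and $u\coloneqq0$ elsewhere. By Lemma~\ref{lmSemi}, $\|u\|_\infty\leq8$ and $\Lip(u)\leq32C\lambda$. By construction, for each $l$ and each $F$-tile $X\subseteq Y$ there is $i\in I_l$ with
\begin{equation}\label{eqOsc}
\osc_{\sigma_i(X)}(\Psi_{\varphi_l}+u)\geq c_0|\sigma_i(X)|.
\end{equation}

Put $h\coloneqq u\circ f$ on $W$ and $h\coloneqq0$ elsewhere. Note that $u\circ f$ vanishes on $\partial W$. Since an $F$-tile $X$ is connected, either $h|_X=0$ or $h(X)\subseteq u(f(X))$. Also $\diam f(X)\leq2C\Lambda^\alpha|X|$. By Lemma~\ref{lmSemi}~(i), $\|h\|_{C^{0,\alpha}}\leq C_2$ for a constant $C_2$ independent of $V$. By Lemma~\ref{lmOrb}, $\Psi_h=u-u(z_0)$ on $Z$.

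Let $\varphi\in V$ and $\|\phi-\varphi-h\|_{C^{0,\alpha}}<c_0/(2C_1)$. The same inequality holds with some $\varphi_l$ in place of $\varphi$. By \eqref{eqPsi} with $N=0$,
\[
[\Psi_\phi-\Psi_{\varphi_l}-u]_Z\leq c_0/2.
\]
In view of \eqref{eqOsc}, Lemma~\ref{lmCrit} applies with $I=I_l$ and $\kappa=c_0/2$. So $\phi\in\SNI^\alpha$.

This proves the assertion for $\delta=C_2$, with $c\coloneqq c_0/(2C_1C_2)$. For general $\delta$, apply this case to $(C_2/\delta)V$ and multiply by $\delta/C_2$.
\end{proof}

\section{Limits of genericity}\label{sctLim}

For a compact metric space $\Omega$, let $\BB(\Omega)$ be the set of real $1$-Lipschitz functions on $\Omega$. It is complete in the \emph{uniform} metric, which is the metric we use on it. We write $\BB\coloneqq\BB(S^2,\varrho)$.

\begin{lemma}\label{lmIns}
Let $u\in\BB(\Omega)$, let $E\subseteq\Omega$ be finite, and let $\epsilon>0$. There is $r>0$ such that, for any $1$-Lipschitz functions $v_p$ on $B(p,r)$, $p\in E$, there is $\widetilde u\in\BB(\Omega)$ with $\|\widetilde u-u\|_\infty\leq\epsilon$ and with $\widetilde u-v_p$ constant on $B(p,r)$ for each $p\in E$.
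\end{lemma}

\begin{proof}
Multiplying $u$ by a constant close to $1$, we may assume that $\Lip(u)\leq1-\theta$ with $\theta\in(0,1)$. Let $R\coloneqq5r/\theta$, where $r$ is so small that the balls $B(p,R)$ are at mutual distance at least $R$. Put $\widetilde u\coloneqq u(p)+v_p-v_p(p)$ on $B(p,r)$, and $\widetilde u\coloneqq u$ outside $\bigcup_pB(p,R)$.

On each of these pieces $\widetilde u$ is $1$-Lipschitz and $|\widetilde u-u|\leq2r$. Different pieces are at distance at least $4r/\theta$. So $\widetilde u$ is $1$-Lipschitz on their union. Any $1$-Lipschitz extension satisfies $\|\widetilde u-u\|_\infty\leq2R$, and this is at most $\epsilon$ for small $r$.
\end{proof}

\subsection{Failure of prevalence}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $V$ be bounded and separable. After scaling, $V\subseteq\BB$. Fix $\varphi\in V$. For an $M_0$-tile $Y$, an integer $N\geq1$, and a rational $\epsilon>0$, let $\mathcal A$ be the set of $h\in\BB$ with the following property: for each tile $X\subseteq Y$ of level at least $M_0$, one of the finitely many inverse branches $\varsigma$ of $f^N$ on $Y$ satisfies
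\[
\osc_X\bigl(S_N(\varphi+h)\circ\varsigma\bigr)\geq\epsilon\diam X.
\]
If $h\in\BB$ and $\varphi+h\in\SNI^\alpha$, then $h$ lies in one of these countably many sets.

Each $\mathcal A$ is closed. To see that it has empty interior, take $y\in\inter Y$ and apply Lemma~\ref{lmIns} with $E=\bigcup_{j=1}^Nf^{-j}(y)$ and $v_p=-\varphi$. For the resulting $h$, every function $S_N(\varphi+h)\circ\varsigma$ is constant near $y$, so $h\notin\mathcal A$.

By Baire's theorem there is $h\in\BB$ with $\varphi+h\notin\SNI^\alpha$ for all $\varphi$ in a countable dense subset of $V$. Since $\SNI^\alpha$ is open, $(V+h)\cap\SNI^\alpha=\emptyset$.

Taking for $V$ the support of a compactly supported probability measure, we see that some translate of the complement of $\SNI^\alpha$ has full measure. So $\SNI^\alpha$ is not prevalent.
\end{proof}

\subsection{A fixed pair of branches}

We first construct real functions that remain nearly constant somewhere after every small Lipschitz perturbation. For a compact interval $I$, let $|I|$ be its length and $\Delta_Iu$ the increment of $u$ across it. Letters such as $r_n$, $s$, and $P$ have new meanings in this subsection.

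Let $s=1/M$ with an integer $M\geq8$. Let $1=r_0>r_1>\cdots$ satisfy $r_n/r_{n+1}\in3\N$, and let $\mathcal I_n$ be the subdivision of $[0,1]$ into intervals of length $r_n$. The \emph{children} of $I\in\mathcal I_n$ are the members of $\mathcal I_{n+1}$ contained in $I$. We assign slopes $g(I)\in s\Z\cap[-1,1]$, starting from $g([0,1])=0$. If $|g(I)|<1$, then each of $g(I)-s$, $g(I)$, $g(I)+s$ is assigned to one third of the children. If $|g(I)|=1$, then all children have slope $g(I)$. There is a unique $1$-Lipschitz function $\gamma$ with $\gamma(0)=0$ and $\Delta_I\gamma=g(I)|I|$ for all these intervals. We call it a \emph{walk} with parameters $s$ and $(r_n)$.

\begin{lemma}\label{lmWalk}
Let $\mathcal H$ be a nonempty family of $\frac14$-Lipschitz functions on $[0,1]$. There are $n$, $I\in\mathcal I_n$, and $H_0\in\mathcal H$ such that each $H\in\mathcal H$ with $\|H-H_0\|_\infty\leq sr_n/2$ satisfies
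\[
\sum_{I'\text{ child of }I}|\Delta_{I'}(\gamma+H)|\leq10sr_n.
\]
\end{lemma}

\begin{proof}
Every value $g\in s\Z\cap[-1,1]$ occurs at every level $n\geq M$. Put
\[
U(g)\coloneqq\limsup_{n\to+\infty}\,\sup\{\Delta_IH/r_n:I\in\mathcal I_n,\ g(I)=g,\ H\in\mathcal H\}\in\bigl[-\tfrac14,\tfrac14\bigr].
\]
Averaging over children gives $3U(g)\leq U(g-s)+U(g)+U(g+s)$ for $|g|<1$. So $U$ is convex on the grid. Since $|U|\leq\frac14$, it is $1$-Lipschitz on the grid points in $[-\frac12,\frac12]$.

Let $g$ be the least grid point with $g+U(g)\geq0$. Then $-\frac14\leq g<\frac14+s$, so $g\pm s\in[-\frac12,\frac12]$. As $g-s+U(g-s)<0$, we get $g'+U(g')<4s$ for $g'\in\{g-s,g,g+s\}$. Hence there are $n$, $I\in\mathcal I_n$, and $H_0\in\mathcal H$ such that
\[
\Delta_I(\gamma+H_0)\geq-sr_n\qquad\text{and}\qquad\Delta_{I'}(\gamma+H)\leq4sr_{n+1}
\]
for all children $I'$ of $I$ and all $H\in\mathcal H$.

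If $\|H-H_0\|_\infty\leq sr_n/2$, then $\Delta_I(\gamma+H)\geq-2sr_n$. The positive increments over the children add up to at most $4sr_n$. So the negative ones add up to at least $-6sr_n$.
\end{proof}

\begin{prop}\label{propPlane}
For each $\epsilon\in(0,1)$ there is a $1$-Lipschitz function $G$ on the Euclidean square $[0,1]^2$ such that, for each $\frac18$-Lipschitz function $H$, some closed disc $D\subseteq[0,1]^2$ satisfies $\osc_D(G+H)<4\epsilon\diam D$.
\end{prop}

\begin{proof}
Let $\gamma_0$ be a walk with $12s\leq\epsilon$ and $r_{n+1}\leq sr_n$. Apply Lemma~\ref{lmWalk} to a single $\frac14$-Lipschitz function $H$ on $[0,1]$. It gives an interval $I$ with
\[
\osc_I(\gamma_0+H)\leq10s|I|+\tfrac54s|I|<\epsilon|I|.
\]
These functions $H$ form a compact set modulo constants, and the strict inequality is an open condition. So there is $\rho\in(0,1)$ such that $I$ can always be chosen with $|I|\geq\rho$.

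Given $\zeta\in\BB([0,1])$, call $J=[y,y+|J|]\subseteq[0,1]$ \emph{good} if
\[
\bigl|\zeta(y+t|J|)-\zeta(y)-|J|\gamma_0(t)\bigr|<\epsilon\rho|J|\qquad\text{for all }t\in[0,1].
\]
By Lemma~\ref{lmIns}, the functions $\zeta$ with a good interval inside a given open interval form an open dense set. By Baire's theorem we can fix $\zeta$ for which every open subinterval contains a good interval. For each good $J$ and each $\frac14$-Lipschitz $H$ on $J$, there is an interval $J'\subseteq J$ with
\begin{equation}\label{eqVert}
|J'|\geq\rho|J|\qquad\text{and}\qquad\osc_{J'}(\zeta+H)\leq3\epsilon|J'|.
\end{equation}

We now choose a second walk $\gamma$, with $s\leq(\epsilon\rho)^2/84$. Given $r_n$, choose finitely many good intervals such that, for each $y\in[0,1]$, one of them lies in $[y-sr_n,y+sr_n]$. Then take $r_{n+1}$ at most $s$ times the least of their lengths.

Let $H$ be $\frac14$-Lipschitz on $[0,1]^2$, and put $\Phi(x,y)\coloneqq\gamma(x)+\zeta(y)+H(x,y)$. Apply Lemma~\ref{lmWalk} to the family $\{H(\cdot,y):y\in[0,1]\}$. We obtain $n$, $I\in\mathcal I_n$, and $H_0=H(\cdot,y_0)$. Let $J\subseteq[y_0-sr_n,y_0+sr_n]$ be one of the good intervals chosen at stage $n$. Then
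\[
\sum_{I'\text{ child of }I}|\Delta_{I'}\Phi(\cdot,y)|\leq10sr_n\qquad\text{for all }y\in J.
\]

Choose $P\subseteq J$ with $\card P\leq2/(\epsilon\rho)$ such that each point of $J$ is within $\epsilon\rho|J|$ of $P$. The interval $I$ contains at least $r_n/(4|J|)$ non-overlapping intervals that are unions of children and have length between $|J|$ and $2|J|$. One of them, say $I_0$, satisfies
\[
\sum_{y\in P}\sum_{I'\subseteq I_0}|\Delta_{I'}\Phi(\cdot,y)|\leq40s|J|\card P.
\]
Since $r_{n+1}\leq s|J|$, it follows that $\osc_{I_0}\Phi(\cdot,y)\leq42s|J|\card P\leq\epsilon\rho|J|$ for $y\in P$. As $H$ is $\frac14$-Lipschitz, $\osc_{I_0}\Phi(\cdot,y)\leq2\epsilon\rho|J|$ for all $y\in J$.

Fix $x_0\in I_0$ and apply \eqref{eqVert} to $H(x_0,\cdot)$. We get
\[
\osc_{I_0\times J'}\Phi\leq3\epsilon|J'|+4\epsilon\rho|J|\leq7\epsilon|J'|.
\]
The rectangle $I_0\times J'$ contains a disc of diameter $|J'|$. So $G(x,y)\coloneqq(\gamma(x)+\zeta(y))/2$ has the required property.
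\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Here $\alpha=1$ and $\varrho=d$. We use the following standard facts \cite[Chapter~3 and Proposition~8.5]{BM17}. The metric $d$ is a length metric, and it is a visual metric with $\Lambda=(\deg f)^{1/2}$. It is locally Euclidean outside $\post f$, and there the local inverse branches of $f^j$ are similarities of ratio $\Lambda^{-j}$. (One also has $\Lambda=\Lambda_0(f)$; see \cite{Yi11} and \cite[Chapter~20]{BM17}.)

Fix a countable base of $S^2\setminus\post f$ consisting of Euclidean discs. Consider a disc $D$ of this base, an integer $N\geq1$, inverse branches $\varsigma_1,\varsigma_2$ of $f^N$ on $D$, and a rational $\epsilon\in(0,1)$. There are countably many such data. Write
\[
\Theta_\phi\coloneqq S_N\phi\circ\varsigma_1-S_N\phi\circ\varsigma_2.
\]
Suppose that $\phi\in\SNI^1_{\mathrm{fix}}$, and take $D$ inside one of the two tiles in Definition~\ref{defSNI}. By Lemma~\ref{lmVis}, each closed disc $D'\subseteq D$ contains a tile of level at least $M_0$ and of comparable diameter. Hence, for some choice of the data,
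\begin{equation}\label{eqDisc}
\osc_{D'}\Theta_\phi\geq4\epsilon\diam D'\qquad\text{for all closed discs }D'\subseteq D.
\end{equation}

Put $\delta_0\coloneqq(1-\Lambda^{-1})/16$. For fixed data, let $\mathcal U$ be the set of $\varphi\in\BB$ such that \eqref{eqDisc} fails for $\phi=\varphi+\psi$ whenever $\Lip(\psi)\leq\delta_0$. These functions $\psi$ form a compact set modulo constants, so $\mathcal U$ is open.

\smallskip
\emph{Claim.} The set $\mathcal U$ is dense in $\BB$.

\smallskip
This is trivial if $\varsigma_1=\varsigma_2$. Otherwise, for $1\leq j\leq N$ let $\theta_j\coloneqq f^{N-j}\circ\varsigma_1$ and $\theta'_j\coloneqq f^{N-j}\circ\varsigma_2$. Let $i$ be least with $\theta_i\neq\theta'_i$, so that
\[
\Theta_\phi=\sum_{j=i}^N(\phi\circ\theta_j-\phi\circ\theta'_j).
\]
Choose a non-periodic point $y\in D$. By uniqueness of lifts, the points $\theta_j(y)$ and $\theta'_j(y)$, $i\leq j\leq N$, are pairwise distinct. Let $\chi$ be a similarity from $[0,1]^2$ onto a square $Q\subseteq D$ centered at $y$, of small side length $l$. Let $G$ be given by Proposition~\ref{propPlane}.

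By Lemma~\ref{lmIns}, any member of $\BB$ can be uniformly approximated, with $l$ small enough, by a function $\varphi\in\BB$ of the following kind. The difference $\varphi\circ\theta_i\circ\chi-l\Lambda^{-i}G$ is constant, and $\varphi$ is constant on each of the other sets $\theta_j(Q)$ and $\theta'_j(Q)$, $i\leq j\leq N$. If $\Lip(\psi)\leq\delta_0$, then
\[
l^{-1}\Lambda^i\,\Theta_{\varphi+\psi}\circ\chi=G+H,\qquad\text{where }\Lip(H)\leq2\delta_0\sum_{j\geq i}\Lambda^{i-j}=\tfrac18.
\]
Proposition~\ref{propPlane} now provides a disc on which \eqref{eqDisc} fails. So $\varphi\in\mathcal U$, and the claim follows.

\smallskip
By Baire's theorem, some $\varphi\in\BB$ lies in all the sets $\mathcal U$. The ball of radius $\delta_0$ about $\varphi$ in $C^{0,1}(S^2,d)$ is disjoint from $\SNI^1_{\mathrm{fix}}$.
\end{proof}

\begin{thebibliography}{FMT07}

\bibitem[ACP10]{ACP10} G.~Alberti, M.~Cs\"ornyei, and D.~Preiss, Differentiability of Lipschitz functions, structure of null sets, and other problems. In \emph{Proceedings of the ICM 2010}, Vol.~III, 1379--1394.

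\bibitem[Ba20]{Ba20} D.~Bate, Purely unrectifiable metric spaces and perturbations of Lipschitz functions. \emph{Acta Math.} 224 (2020), 1--65.

\bibitem[BM17]{BM17} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}. Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem[Do98]{Do98} D.~Dolgopyat, On decay of correlations in Anosov flows. \emph{Ann. of Math.} (2) 147 (1998), 357--390.

\bibitem[Do00]{Do00} D.~Dolgopyat, Prevalence of rapid mixing II: topological prevalence. \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1045--1059.

\bibitem[FMT07]{FMT07} M.~Field, I.~Melbourne, and A.~T\"or\"ok, Stability of mixing and rapid mixing for hyperbolic flows. \emph{Ann. of Math.} (2) 166 (2007), 269--291.

\bibitem[HP09]{HP09} P.~Ha\"issinsky and K.~M.~Pilgrim, Coarse expanding conformal dynamics. \emph{Ast\'erisque} 325 (2009).

\bibitem[HKL26]{HKL26} Z.~Hao, I.~Koval, and Z.~Li, Prevalence of the periodicity of maximizing measures. arXiv:2611.34744.

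\bibitem[HSY92]{HSY92} B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem[LZ24b]{LZ24b} Z.~Li and T.~Zheng, Prime orbit theorems for expanding Thurston maps: Latt\`es maps and split Ruelle operators. arXiv:2312.06688.

\bibitem[LZ24c]{LZ24c} Z.~Li and T.~Zheng, Prime orbit theorems for expanding Thurston maps: Genericity of strong non-integrability condition. arXiv:2312.06687.

\bibitem[Na05]{Na05} F.~Naud, Expanding maps on Cantor sets and analytic continuation of zeta functions. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 38 (2005), 116--153.

\bibitem[OW17]{OW17} H.~Oh and D.~Winter, Prime number theorems and holonomies for hyperbolic rational maps. \emph{Invent. Math.} 208 (2017), 401--440.

\bibitem[Pr90]{Pr90} D.~Preiss, Differentiability of Lipschitz functions on Banach spaces. \emph{J. Funct. Anal.} 91 (1990), 312--345.

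\bibitem[Yi11]{Yi11} Q.~Yin, Latt\`es maps and combinatorial expansion. arXiv:1109.2664.

\end{thebibliography}

\end{document}
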